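\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lema}{Lemma}
\newtheorem{rema}{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\varepsilon}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{\bf A short proof of Sudakov minoration for products of radial-type log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sudakov minoration says that a process indexed by many well separated points has a large expected supremum. Bednorz proved it for canonical processes based on products of radial-type log-concave measures. We give a short proof whose only outside tools are the Pr\'ekopa--Leindler inequality and the minimax theorem. No earlier case of the minoration is assumed, not even the Bernoulli one. The proof gives an absolute constant and applies to every unconditional log-concave density.
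\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\R^d$. A set $T\subset\R^d$ indexes the canonical process $X_t=\langle t,X\rangle$, $t\in T$, and we are interested in
\[
S_X(T)=\E\sup_{t\in T}X_t .
\]
For infinite $T$ this means the supremum of the same quantity over finite subsets. It is easy to bound a finite maximum from above.

\begin{rema}\label{r-max}
If $b>0$ and $\E\exp(|Z_j|/b)\ls e^r$ for $j=1,\ldots,N$, then $\E\max_j|Z_j|\ls b(r+\log N)$.
\end{rema}
\begin{proof}
By Jensen's inequality, $\exp(\E\max_j|Z_j|/b)\ls\sum_j\E\exp(|Z_j|/b)\ls Ne^r$.
\end{proof}

With $p$-th powers in place of exponentials, the same computation shows that $e^p$ variables of $L_p$ norm at most $A$ have expected maximum at most $eA$. Sudakov minoration is a converse. It holds for $X$ with constant $K$ if the conditions
\begin{equation}\label{sep}
p\gs1,\qquad |T|\gs e^p,\qquad \|X_t-X_s\|_p\gs A\quad\mbox{for all distinct } s,t\in T
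\end{equation}
imply $S_X(T)\gs K^{-1}A$.
\smallskip

\noindent
The Gaussian case goes back to Sudakov \cite{Sud}. Talagrand treated random signs \cite{Tal1} and exponential-type variables \cite{Tal2}, and Lata{\l}a \cite{Lat1} treated independent symmetric variables with log-concave tails. Lata{\l}a \cite{Lat3} and Mendelson, Milman and Paouris \cite{MMP} asked whether the minoration holds for all log-concave vectors, and \cite{Lat3} confirms it for densities that depend only on one $\ell_r$ norm. Bednorz \cite{Bed2} proved it for products of such densities,
\begin{equation}\label{radial}
f(x)=\exp\Big(-\sum_{k=1}^M U_k\big(\|x^{(k)}\|_{p_k}^{p_k}\big)\Big).
\end{equation}
Here $x$ is split into disjoint blocks $x^{(1)},\ldots,x^{(M)}$ and the $U_k$ are convex and increasing. He assumes $p_k\gs1+\va$, and his constant depends on $\va$.

The closest work consists of two recent papers of Bednorz, Martynek and Meller. The first \cite{BMM1} covers unconditional log-concave vectors whose magnitudes are negatively associated. By a theorem of Wojtaszczyk \cite{Woj} this includes \eqref{radial}, and it is the simplest earlier proof we know of. It also quotes Talagrand's Bernoulli minoration, Lata{\l}a's moment formula \cite{Lat2}, and the reduction to sets with $t_i\in\{0,k_i\}$ from \cite{Bed1}. It then selects compatible threshold vectors for exponentially many points at once. The second paper \cite{BMM2}, presented by its authors as a proof candidate, removes negative association by adding a spread selection, a triangular transport inequality and an entropic smoothing.
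\smallskip

\noindent
Our contribution is a simpler proof; the statement and its generality are not new. The papers \cite{BMM1,BMM2} start from the separation and construct events on which the supremum is large. We start from a bound on the supremum and show that, up to small errors, many points of $T$ have short descriptions. Two points then share a description, so they are close. The four results quoted in \cite{BMM1} are either not needed or are replaced by short direct arguments, and there is no simultaneous selection and no transport.

We use only two properties of the density \eqref{radial}:
\begin{enumerate}
\item it is log-concave;
\item it is unconditional, i.e.\ $f(x)=f(|x_1|,\ldots,|x_d|)$.
\end{enumerate}
We also use two classical theorems.
\smallskip

\noindent
{\it The Pr\'ekopa--Leindler inequality} \cite{Pre}. If $h,h_0,h_1\gs0$ are measurable on $\R^d$ and $h(\frac{v+v'}{2})^2\gs h_0(v)h_1(v')$ for all $v,v'$, then $(\int h)^2\gs\int h_0\int h_1$. A standard consequence is that marginals of log-concave functions are log-concave.
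\smallskip

\noindent
{\it The minimax theorem} \cite{Sion}. If $\Phi$ is bilinear and $C,D$ are nonempty compact convex sets in finite-dimensional spaces, then $\min_C\max_D\Phi=\max_D\min_C\Phi$.

\section{Results}

\begin{theo}\label{main}
Suppose that $X$ has an unconditional log-concave density. If $T\subset\R^d$ satisfies \eqref{sep}, then
\[
\E\sup_{t\in T}X_t\gs K^{-1}A,
\]
where $K$ is an absolute constant.
\end{theo}

If $p_k\gs1$, the sum in \eqref{radial} is convex in $x$ and does not depend on the signs of the coordinates. So the main result of \cite{Bed2}, Theorem 1 there, is a special case, with no cutoff for the exponents.

\begin{coro}
Sudakov minoration holds with an absolute constant for all densities \eqref{radial} with $p_k\gs1$.
\end{coro}

The proof runs as follows. We scale $T$ so that $S_X(T)$ is a small multiple of $p$, and $m$ is an integer of the same order.
\begin{enumerate}
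\item Lattice-like sets. After a translation, many points of $T$ are integer vectors $u$ with $\|u\|_1\ls m$, up to a small rounding error.
\item Tails. The tail of a sparse linear form is controlled by its values on a convex set $D$ of thresholds.
\item Exceptional coordinates. There is one random set $F$ of size at most $5m$ such that, for each $u$ and each $a\in D$, the sum $\sum_{i\notin F}|u_i|a_i$ is small with probability at least $e^{-6m}$.
\item Cores. The minimax theorem turns $F$ into a set $J(u)$, the core, outside which $u$ is negligible. There are at most $e^{20m}$ different cores.
\item Pigeonhole. Two points of $T$ agree on their cores, so they are close in $L_p$.
\end{enumerate}
The central point is step 3 and its use in step 4, which appear to be new. The sources of the other ideas are given where they are used.
\smallskip

\noindent
From now on $X$ has an unconditional log-concave density $f$. Rescaling the coordinates of $X$, and inversely those of $T$, we assume that $\E|X_i|=1$ for all $i\in[d]=\{1,\ldots,d\}$. We write $X_i=\va_iY_i$, where $Y_i=|X_i|$. The sign vector $\va$ is uniform on $\{-1,1\}^d$ and independent of $Y$. The density of $Y$ on $\R^d_+$ is $2^df$. It is nonincreasing in each variable, since $f$ is even and log-concave in each variable. Inequalities between vectors are coordinatewise, and $x\one_H$ is the vector $x$ with the coordinates outside $H$ set to zero. A vector is $m$-sparse if it has at most $m$ nonzero coordinates.

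\section{Lattice-like sets}

The first step is a form of Talagrand's Bernoulli minoration \cite{Tal1}, followed by rounding. Such a step also opens the arguments in \cite{Lat3,Bed1,Bed2}. We prove it directly by coupling the signs with a random point of $T$, in the spirit of the Bayesian proofs in \cite{Zad,LZ}.

\begin{prop}\label{p-lattice}
Let $n\gs1$ and let $T$ be a finite nonempty set with $S_X(T)\ls n$. There are $z\in\R^d$ and $T_0\subset T$ with $|T_0|\gs e^{-3n}|T|$ such that each $t\in T_0$ can be written as $t=z+u(t)+w(t)$, where
\[
u(t)\in\Z^d,\qquad \|u(t)\|_1\ls12n,\qquad \|w(t)\|_\infty\ls\tfrac12,\qquad \|w(t)\|_2^2\ls3n .
\]
\end{prop}
\begin{proof}
Put $\psi(x)=\max\{-1,\min\{x,1\}\}$ and $\phi(x)=x\psi(x)=\min\{|x|,x^2\}$, so that $\psi^2\ls\phi$. Since $\E(X\,|\,\va)=\va$, Jensen's inequality gives $\E\max_{t\in T}\langle t,\va\rangle\ls n$.

Let $\tau$ be uniform on $T$. We construct random signs $\eta_1,\ldots,\eta_d$ one at a time. Given $\eta_{<i}=(\eta_1,\ldots,\eta_{i-1})$, use the intermediate value theorem to choose a number $\zeta_i=\zeta_i(\eta_{<i})$ such that
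\[
\psi_i=\psi(\tau_i-\zeta_i)\quad\mbox{satisfies}\quad\E(\psi_i\,|\,\eta_{<i})=0 .
\]
Then draw $\eta_i\in\{-1,1\}$ with $\E(\eta_i\,|\,\tau,\eta_{<i})=\psi_i$. We have $\E(\eta_i\,|\,\eta_{<i})=0$, so $\eta$ is uniform on $\{-1,1\}^d$ and $\E\zeta_i\eta_i=0$. Hence $\Delta=\sum_i\phi(\tau_i-\zeta_i)$ satisfies
\[
\E\Delta=\sum_i\E(\tau_i-\zeta_i)\eta_i=\E\langle\tau,\eta\rangle\ls n .
\]
The law of $(\tau,\eta)$ has density $\Lambda=\prod_i(1+\eta_i\psi_i)$ with respect to the uniform measure on $T\times\{-1,1\}^d$, and
\[
\E\log\Lambda\ls\sum_i\E\eta_i\psi_i=\sum_i\E\psi_i^2\ls\E\Delta\ls n .
\]
So the uniform average of $e^{-\Delta}$ is at least $\E(e^{-\Delta}/\Lambda)\gs e^{-2n}$, by Jensen's inequality. Therefore some value $z$ of the vector $\zeta$ satisfies
\[
\sum_{t\in T}\exp\Big(-\sum_i\phi(t_i-z_i)\Big)\gs e^{-2n}|T| .
\]
Let $T_0=\{t\in T:\sum_i\phi(t_i-z_i)\ls3n\}$. The left side is at most $|T_0|+e^{-3n}|T|$, and so $|T_0|\gs e^{-3n}|T|$.

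Finally, round each coordinate of $t-z$ to a nearest integer. If $k$ is an integer nearest to $x$, then $|k|\ls4\phi(x)$ and $(x-k)^2\ls\min\{x^2,\frac14\}\ls\phi(x)$. This gives the stated bounds.
\end{proof}

\section{How to estimate tails}

We need three tail estimates. All are known in some form, and we include their short proofs. The first is the usual regularity of moments.

\begin{lema}\label{l-moment}
If $t\ne0$, $b,r>0$ and $\P(|X_t|>b)\ls e^{-r}$, then $\|X_t\|_p\ls b(1+p/r)$ for all $p\gs1$.
\end{lema}
\begin{proof}
The function $\lambda\mapsto\P(|X_t|>\lambda b)=2\P(X_t>\lambda b)$ is log-concave on $[0,\infty)$ and equals $1$ at $0$. So it is at most $e^{-\lambda r}$ for $\lambda\gs1$. Thus $|X_t|$ is stochastically smaller than $b(1+\mathcal{E}/r)$, where $\mathcal{E}$ is a standard exponential variable, and $\|\mathcal{E}\|_p\ls p$.
\end{proof}

The other two estimates use the joint tail
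\[
G(a)=\P(Y\gs a),\qquad a\in\R^d_+ .
\]
It is continuous and $G(0)=1$. It is log-concave, being a marginal of $(a,y)\mapsto2^df(y)\one_{\{y\gs a\}}$. The next lemma, which handles the rounding errors, is due to Bobkov and Nazarov \cite{BN}.

\begin{lema}\label{l-BN}
We have $G(a)\ls\exp(-\frac12\sum_ia_i)$. If $\|w\|_\infty\ls\frac12$, then $\E\exp(X_w/2)\ls\exp(2\|w\|_2^2)$.
\end{lema}
\begin{proof}
The density $f_i$ of $Y_i$ is nonincreasing and $\E Y_i=1$, so $f_i(0+)\gs\frac12$. The one- and two-dimensional marginal densities of $Y$ are log-concave, hence bounded. By inclusion--exclusion,
\[
G(\lambda a)=1-\lambda\sum_if_i(0+)a_i+o(\lambda)\quad\mbox{as }\lambda\downarrow0 .
\]
Log-concavity gives $G(a)\ls G(\lambda a)^{1/\lambda}$ for $0<\lambda<1$, and the first claim follows in the limit.

Integrating this tail bound over the coordinates with $k_i>0$, we get $\E\prod_iY_i^{k_i}\ls\prod_i2^{k_i}k_i!$ for all integers $k_i\gs0$. Expanding in power series,
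\[
\E\exp(X_w/2)=\E\prod_i\cosh(w_iY_i/2)\ls\prod_i(1-w_i^2)^{-1}\ls\exp(2\|w\|_2^2).\qedhere
\]
\end{proof}

For an integer $m\gs1$ define the set of thresholds
\[
D=\{a\in\R^d_+:\;G(a)\gs e^{-3m}\}.
\]
It contains $0$ and is convex and closed. By Lemma \ref{l-BN} it is bounded. The last estimate is an elementary counterpart of the upper bound in Lata{\l}a's moment formula \cite{Lat2}.

\begin{lema}\label{l-sparse}
If $v\in\R^d_+$ is $m$-sparse and $\langle v,a\rangle<h$ for all $a\in D$, then $\P(\langle v,Y\rangle\gs2h)\ls e^{-m}$.
\end{lema}
\begin{proof}
Let $I$ be the support of $v$, and note that $h>0$. If $\langle v,Y\rangle\gs2h$, then $\sum_{i\in I}\lfloor mv_iY_i/h\rfloor\gs m$. So there are integers $k_i\gs0$, $i\in I$, with sum $m$ such that $Y\gs a$, where $a_i=k_ih/(mv_i)$ on $I$ and $a_i=0$ elsewhere. Each such $a$ has $\langle v,a\rangle=h$, so $a\notin D$ and $G(a)<e^{-3m}$. There are at most $\binom{2m}{m}\ls4^m$ choices of $(k_i)$, and $4^me^{-3m}\ls e^{-m}$.
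\end{proof}

\section{Exceptional coordinates}

The next lemma is all we need to know about the dependence between the coordinates of $Y$. The idea of deriving concentration from the Pr\'ekopa--Leindler inequality is Maurey's \cite{Mau}. The square root substitution has been used to prove weighted Poincar\'e inequalities on the orthant; see Klartag and Lehec \cite{KL}.

\begin{lema}\label{l-PL}
Let $B,B'\subset(0,\infty)^d$ be Borel sets. Suppose that for all $x\in B$ and $y\in B'$ we have $y_i>81x_i$ for at least $k$ indices $i$. Then
\[
\P(Y\in B)\,\P(Y\in B')\ls e^{-k}.
\]
\end{lema}
\begin{proof}
Take squares and square roots of vectors coordinatewise. The vector $\sqrt{Y}$ has density $g(v)=4^df(v^2)\prod_iv_i$ on $(0,\infty)^d$. Let $v=\sqrt{x}$ and $v'=\sqrt{y}$, where $x\in B$ and $y\in B'$, and put $c=(v+v')/2$. Since $c^2\ls(x+y)/2$, monotonicity and log-concavity give
\[
f(c^2)^2\gs f(x)f(y).
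\]
Also $c_i^2\gs v_iv'_i$ for all $i$. If $v'_i>9v_i$, this improves to $c_i^2\gs\frac{25}{9}v_iv'_i\gs e\,v_iv'_i$. Hence $g(c)^2\gs e^kg(v)g(v')$. Now apply the Pr\'ekopa--Leindler inequality with $h=e^{-k/2}g$, $h_0=g\one_{\sqrt{B}}$ and $h_1=g\one_{\sqrt{B'}}$.
\end{proof}

In the rest of this section and in the next one, $\cU$ is a finite nonempty set of $m$-sparse vectors and $\sigma>0$ is a number such that
\begin{equation}\label{sigma}
\E\|X\|_{\cU}\ls\sigma,\qquad\mbox{where}\quad\|x\|_{\cU}=\max_{u\in\cU}|\langle u,x\rangle| .
\end{equation}
Let $F\subset[d]$ be the random set that minimizes $\|X\one_{F^c}\|_{\cU}$ among sets of size at most $5m$, with ties broken in a fixed order.

\begin{lema}\label{l-F}
For all $u\in\cU$ and $a\in D$,
\[
\P\Big(\sum_{i\notin F}|u_i|a_i\ls324\sigma\Big)\gs e^{-6m}.
\]
\end{lema}
\begin{proof}
Put $N(y)=\E\|(\va_iy_i)_{i\in[d]}\|_{\cU}$. This is a seminorm which is even in each variable, so it is nondecreasing in each variable on $\R^d_+$. Consider the following subsets of $(0,\infty)^d$:
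\[
B=\{x:\;N(x)\ls2\sigma\},\qquad B'=\{y:\;N(y\one_{H^c})>162\sigma\mbox{ whenever }|H|\ls4m\}.
\]
Since $\E N(Y)\ls\sigma$, we have $\P(Y\in B)\gs\frac12$. If $x\in B$, $y\in B'$ and $H=\{i:y_i>81x_i\}$, then $N(y\one_{H^c})\ls81N(x)\ls162\sigma$, which forces $|H|>4m$. By Lemma \ref{l-PL}, $\P(Y\in B')\ls2e^{-4m-1}\ls\frac12e^{-3m}$. As $a\in D$, it follows that
\[
\P(Y\gs a,\;Y\notin B')\gs\tfrac12e^{-3m}.
\]

Condition on such a value $y$ of $Y$, and let $I$ be the support of $u$. There is a set $H$ with $|H|\ls4m$ and $N(y\one_{H^c})\ls162\sigma$. Then also $N(y\one_{(H\cup I)^c})\ls162\sigma$. The two events
\[
\|X\one_{(H\cup I)^c}\|_{\cU}\ls324\sigma\qquad\mbox{and}\qquad\va_i=\mathrm{sgn}\,u_i\;\mbox{ for all }i\in I
\]
involve disjoint sets of signs, so they are independent. Their probabilities are at least $\frac12$ and $2^{-m}$. Suppose both occur. Then $u_iX_i\gs|u_i|a_i$ for every $i$. Since $|H\cup I|\ls5m$, the minimality of $F$ gives
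\[
\sum_{i\notin F}|u_i|a_i\ls\langle u,X\one_{F^c}\rangle\ls\|X\one_{F^c}\|_{\cU}\ls\|X\one_{(H\cup I)^c}\|_{\cU}\ls324\sigma .
\]
The total probability is at least $2^{-m-2}e^{-3m}\gs e^{-6m}$.
\end{proof}

\section{Cores}

Let $\nu$ be the law of $F$. Let $C$ be the compact convex set of probability measures $Q$ on subsets of $[d]$ such that $Q\ls e^{6m}\nu$. For $Q\in C$ put $\theta_i(Q)=Q\{H:i\in H\}$. We call $J\subset[d]$ a \emph{core} if $|J|\ls m$ and there is $Q_J\in C$ with $\theta_i(Q_J)\gs\frac12$ for all $i\in J$. We show that every $u\in\cU$ is negligible outside some core, and that there are few cores.

\begin{prop}\label{p-core}
For each $u\in\cU$ there is a core $J(u)$ such that
\[
\P\Big(\sum_{i\notin J(u)}|u_iX_i|\gs1300\sigma\Big)\ls e^{-m}.
\]
\end{prop}
\begin{proof}
On $C\times D$ consider the bilinear function
\[
\Phi(Q,a)=\sum_HQ(H)\sum_{i\notin H}|u_i|a_i=\sum_i(1-\theta_i(Q))|u_i|a_i .
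\]
Given $a\in D$, let $Q$ be the law of $F$ conditioned on the event in Lemma \ref{l-F}. Then $Q\in C$ and $\Phi(Q,a)\ls324\sigma$. By the minimax theorem, a single $Q\in C$ satisfies this bound for all $a\in D$. The set $J(u)=\{i:u_i\ne0,\;\theta_i(Q)\gs\frac12\}$ is a core, and
\[
\sum_{i\notin J(u)}|u_i|a_i\ls2\Phi(Q,a)\ls648\sigma\qquad\mbox{for all }a\in D .
\]
Apply Lemma \ref{l-sparse} with $h=650\sigma$.
\end{proof}

Inequality \eqref{kraft} below is a Kraft-type inequality. It is a variant of the prefix counting lemma of \cite{BMM1}, where that lemma is combined with convex separation to select thresholds for all points at once. Here it is only used to count sets.

\begin{prop}\label{p-count}
There are at most $e^{20m}$ cores.
\end{prop}
\begin{proof}
Let $\cJ$ be the family of cores and let $\bJ$ be uniform on $\cJ$. Reveal whether $i\in\bJ$ for $i=1,\ldots,d$ in turn. For $J\in\cJ$, let $e^{-\ell_i(J)}$ be the conditional probability that $\bJ$ agrees with $J$ at $i$, given that they agree at $1,\ldots,i-1$. Then $\ell_i(J)\gs0$ and $\sum_i\ell_i(J)=\log|\cJ|$.

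If $x$ is the conditional probability of $i\in\bJ$ given the earlier steps, then the conditional mean of $\ell_i(\bJ)\one_{\{i\notin\bJ\}}$ is $-(1-x)\log(1-x)\ls x$. Summing over $i$ gives $\E\sum_{i\notin\bJ}\ell_i(\bJ)\ls\E|\bJ|\ls m$, that is,
\begin{equation}\label{inside}
\E\sum_{i\in\bJ}\ell_i(\bJ)\gs\log|\cJ|-m .
\end{equation}

Now fix $H\subset[d]$. Generate a random set using the same conditional probabilities, except that a fair coin decides at each $i\in H$. Stop if the history matches no member of $\cJ$. This procedure produces $J\in\cJ$ with probability
\[
2^{-|H|}\exp\Big(-\sum_{i\notin H}\ell_i(J)\Big)=\frac{2^{-|H|}}{|\cJ|}\exp\Big(\sum_{i\in H}\ell_i(J)\Big).
\]
These probabilities add up to at most $1$, so
\begin{equation}\label{kraft}
\E\exp\Big(\sum_{i\in H}\ell_i(\bJ)\Big)\ls2^{|H|}.
\end{equation}
Integrate \eqref{kraft} with respect to $\nu$, which is carried by sets of size at most $5m$. Using $Q_{\bJ}\ls e^{6m}\nu$, Jensen's inequality and \eqref{inside}, we obtain
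\begin{align*}
e^{6m}2^{5m}&\gs\E\sum_HQ_{\bJ}(H)\exp\Big(\sum_{i\in H}\ell_i(\bJ)\Big)\\
&\gs\exp\Big(\E\sum_i\theta_i(Q_{\bJ})\ell_i(\bJ)\Big)\gs\exp\Big(\frac{\log|\cJ|-m}{2}\Big).
\end{align*}
Hence $\log|\cJ|\ls(13+10\log2)m\ls20m$.
\end{proof}

\section{The pigeonhole argument}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $T$ is finite. For distinct $s,t\in T$,
\[
0<\E|X_t-X_s|=2\E\max\{X_t,X_s\}\ls2S_X(T),
\]
so $\P(|X_t-X_s|>6S_X(T))\ls e^{-1}$. By Lemma \ref{l-moment}, $A\ls6(1+p)S_X(T)$. This settles the case $p<280$.

Let $p\gs280$, and put $n=\lfloor p/280\rfloor$ and $m=12n$, so that $p\ls560n$. Discarding points, we may assume that $e^{280n}\ls|T|\ls e^{281n}$. Multiplying $T$ and $A$ by the same number, we may assume that $S_X(T)=n$. Take $T_0$, $u(t)$ and $w(t)$ from Proposition \ref{p-lattice}. Then $|T_0|\gs e^{277n}$.
\smallskip

\noindent{\bf Step 1.} We control the rounding errors. By Lemma \ref{l-BN} and symmetry, $\E\exp(|X_{w(t)}|/2)\ls2e^{6n}\ls e^{7n}$. Markov's inequality and Remark \ref{r-max} give
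\begin{equation}\label{errors}
\P(|X_{w(t)}|>20n)\ls e^{-3n},\qquad\E\max_{t\in T_0}|X_{w(t)}|\ls576n .
\end{equation}
Let $\cU=\{u(t):t\in T_0\}$. These are integer vectors of $\ell_1$ norm at most $m$, so they are $m$-sparse. Fix $t_0\in T_0$. Then
\[
\|X\|_{\cU}\ls|X_{u(t_0)}|+\Big(\max_{t\in T}X_t-\min_{t\in T}X_t\Big)+2\max_{t\in T_0}|X_{w(t)}| .
\]
The three terms have means at most $12n$, $2n$ and $1152n$. So \eqref{sigma} holds with $\sigma=1200n$.
\smallskip

\noindent{\bf Step 2.} We find two points with the same description. Using Proposition \ref{p-core}, write $u(t)=c(t)+r(t)$, where $c(t)=u(t)\one_{J(u(t))}$. A given core supports at most $2^m\binom{2m}{m}\ls e^{3m}$ integer vectors of $\ell_1$ norm at most $m$. By Proposition \ref{p-count}, $c(t)$ takes at most $e^{23m}=e^{276n}<|T_0|$ values. Hence $c(s)=c(t)$ for some distinct $s,t\in T_0$, and
\[
X_t-X_s=X_{r(t)}-X_{r(s)}+X_{w(t)}-X_{w(s)} .
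\]

\noindent{\bf Step 3.} These two points are close. By Proposition \ref{p-core} and \eqref{errors},
\[
\P\big(|X_t-X_s|>2600\sigma+40n\big)\ls2e^{-m}+2e^{-3n}\ls e^{-n}.
\]
The separation \eqref{sep} and Lemma \ref{l-moment} now give
\[
A\ls\|X_t-X_s\|_p\ls(2600\sigma+40n)(1+p/n)\ls3\cdot10^9\,n .
\]
Since $n=S_X(T)$, the theorem holds with $K=3\cdot10^9$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bed1} W. Bednorz, Some remarks on the Sudakov minoration, arXiv:1404.6045 (2014).

\bibitem{Bed2} W. Bednorz, Sudakov minoration for products of radial-type log concave measures, arXiv:2209.08881 (2022).

\bibitem{BMM1} W. Bednorz, R. Martynek and R. Meller, Sudakov minoration for unconditional log-concave vectors with negatively associated magnitudes, arXiv:2609.30525 (2026).

\bibitem{BMM2} W. Bednorz, R. Martynek and R. Meller, Sudakov minoration for unconditional log-concave vectors, arXiv:2609.31782 (2026).

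\bibitem{BN} S. G. Bobkov and F. L. Nazarov, On convex bodies and log-concave probability measures with unconditional basis, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807, Springer, 2003, 53--69.

\bibitem{KL} B. Klartag and J. Lehec, Isoperimetric inequalities in high-dimensional convex sets, arXiv:2406.01324 (2024).

\bibitem{Lat1} R. Lata{\l}a, Sudakov minoration principle and supremum of some processes, Geom. Funct. Anal. 7 (1997), 936--953.

\bibitem{Lat2} R. Lata{\l}a, Moments of unconditional logarithmically concave vectors, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2050, Springer, 2012, 301--315.

\bibitem{Lat3} R. Lata{\l}a, Sudakov-type minoration for log-concave vectors, Studia Math. 223 (2014), 251--274.

\bibitem{LZ} J. Liu and I. Zadik, A Bayesian proof of the Bernoulli theorem, arXiv:2608.11031 (2026).

\bibitem{Mau} B. Maurey, Some deviation inequalities, Geom. Funct. Anal. 1 (1991), 188--197.

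\bibitem{MMP} S. Mendelson, E. Milman and G. Paouris, Generalized dual Sudakov minoration via dimension-reduction---a program, Studia Math. 244 (2019), 159--202.

\bibitem{Pre} A. Pr\'ekopa, On logarithmic concave measures and functions, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

\bibitem{Sion} M. Sion, On general minimax theorems, Pacific J. Math. 8 (1958), 171--176.

\bibitem{Sud} V. N. Sudakov, Gauss and Cauchy measures and $\va$-entropy, Dokl. Akad. Nauk SSSR 185 (1969).

\bibitem{Tal1} M. Talagrand, Regularity of infinitely divisible processes, Ann. Probab. 21 (1993), 362--432.

\bibitem{Tal2} M. Talagrand, The supremum of some canonical processes, Amer. J. Math. 116 (1994), 283--325.

\bibitem{Woj} J. O. Wojtaszczyk, A simpler proof of the negative association property for absolute values of measures tied to generalized Orlicz balls, Bull. Pol. Acad. Sci. Math. 57 (2009), 41--56.

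\bibitem{Zad} I. Zadik, A Bayesian proof and interpretation of Talagrand's majorizing measure theorem, arXiv:2605.30321 (2026).

\end{thebibliography}

\end{document}
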